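\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\Os}{O^{*}}
\newcommand{\id}{\mathrm{id}}

\title[An MBP-preserving scheme that converges uniformly in $\e$]
{A maximum bound principle-preserving scheme for the Allen--Cahn equation that converges uniformly in the interface width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

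\begin{abstract}
We construct a scheme for the Allen--Cahn equation whose time step $\tau$ and mesh size $h$ can be chosen independently of the interface width $\e$. Each step consists of one linear heat solve and one pointwise map. The scheme preserves the maximum bound principle and dissipates a discrete energy without any step restriction. On the time scale of motion by mean curvature, and for an arbitrary initial interface carrying the equilibrium profile, we prove that the numerical solution lies, up to $O(\tau^2)$, between two exact solutions whose initial interfaces are displaced by $O(\sqrt{\tau|\log\tau|}+h/\tau)$. This bound is uniform in $\e$, holds through all singularities and topological changes, and is sharp in $\tau$, including the logarithm. A second bound, with displacement $O(\tau/\e)$, holds for the time discretization at all times. As long as the limiting interface is smooth, the temporal $L^1$ error is of first order up to logarithms, again uniformly in $\e$. Both the quartic and the logarithmic potential are covered.
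\end{abstract}

\maketitle

\section{Introduction}

We study the numerical approximation of the Allen--Cahn equation
\begin{equation}\label{prob}
\frac{\partial\phi}{\partial t}=\Delta\phi-\frac1{\e^2}F'(\phi),\qquad (x,t)\in\Omega\times(0,\infty),
\end{equation}
with $\phi(\cdot,0)=\phi_0$, on the periodic box $\Omega=\R^d/\mathbb Z^d$. Here $\e>0$ is the interface width. The potential $F$ is smooth and even on a neighborhood of $[-1,1]$, and
\begin{equation}\label{assF}
F(1)=F'(1)=0<F''(1),\qquad F>0\ \text{ on }(-1,1),\qquad F'''>0\ \text{ on }(0,1].
\end{equation}
Examples are $F(\phi)=\frac14(1-\phi^2)^2$ and the logarithmic Flory--Huggins potential, normalized so that its wells are at $\pm1$ and at height zero. Solutions of \eqref{prob} dissipate the energy
\[
E(\phi)=\int_\Omega\Big(\frac12|\nabla\phi|^2+\frac1{\e^2}F(\phi)\Big)dx
\]
and obey the maximum bound principle (MBP): $|\phi_0|\le1$ implies $|\phi|\le1$. Time is scaled so that interfaces move by their mean curvature as $\e\to0$ \cite{Chen92,ESS92,Ilm93,dMS95}. Unit time in \eqref{prob} is time $\e^{-2}$ for the equation $\phi_t=\e^2\Delta\phi-F'(\phi)$.

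Many schemes are known that retain the MBP and some form of energy stability. They include stabilized first-order schemes \cite{TY16,STY16}, exponential integrators \cite{DJLQ21} and cut-off methods \cite{LYZ20}; see \cite{FHQZ25,HJL26,DE26} for recent work. Hou, Ju and Qiao \cite{HJQ23} proposed a linear variable-step BDF2 scheme for a general mobility, motivated by the long duration of the interface dynamics. In the scaling \eqref{prob}, their MBP condition forces $\tau\le\e^2/4$, and their error constant grows like $\exp(CT/\e^2)$.

Removing the stability restriction does not by itself make large steps accurate. Stabilized and convex splitting schemes slow the interface down when $\tau\gg\e^2$ \cite{XLWB19}, and the formal analysis in \cite{CLPW21} finds that the admissible step of each standard method considered there tends to zero with $\e$. Feng and Prohl \cite{FP03} obtained error bounds that are polynomial in $1/\e$. Bartels, M\"uller and Ortner \cite{BMO11} extended such bounds past topological changes under a hypothesis on the linearized spectrum. Nochetto and Verdi \cite{NV97} proved convergence of a double obstacle discretization to mean curvature flow past singularities. In all these results $\tau$ and $h$ must be small compared with powers of $\e$.

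At the other extreme is the thresholding scheme of Merriman, Bence and Osher (MBO) \cite{MBO94}, which contains no $\e$. It converges to mean curvature flow \cite{Ev93,BG95}, with first order for smooth flows \cite{Ish05}, and it dissipates an energy \cite{EO15}. However, it does not approximate \eqref{prob} at a fixed $\e>0$. Splitting methods have the same two-stage form and dissipate a modified energy \cite{LQX22}, but we know of no error bound for them that is uniform in $\e$.

It is therefore natural to ask whether a single structure-preserving scheme can approximate \eqref{prob} to a given tolerance at a cost independent of $\e$. We show that it can. The scheme is
\[
\Phi^{n+1}=\cN\big(e^{\tau\Delta}\Phi^n\big),
\]
where the scalar map $\cN$ is chosen so that the planar equilibrium profile $q$ is an exact fixed point. Let $\phi_0=q(z_0)$ with $z_0$ any $1$-Lipschitz function, for instance the signed distance to the boundary of an arbitrary set. Let $\phi^s$ be the exact solution with datum $q(z_0+s)$. We prove that, for $t_n=n\tau\le T$ and all $\e>0$,
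\begin{equation}\label{intro1}
\phi^{-\delta}(t_n)-C\tau^2\le\Phi^n\le\phi^{\delta}(t_n)+C\tau^2,\qquad
\delta=C\min\Big\{\frac\tau\e,\ \sqrt{\tau|\log\tau|}\Big\}.
\end{equation}
No regularity of the evolution and no spectral hypothesis is needed, and spatial discretization adds only $(n+1)h$ to $\delta$. If the limiting flow is smooth on $[0,T]$, we also prove
\begin{equation}\label{intro2}
\sup_{0<\e\le1}\ \max_{t_n\le T}\|\Phi^n-\phi(t_n)\|_{L^1(\Omega)}\le C\tau|\log\tau|^m .
\end{equation}
To our knowledge, these are the first error estimates for the Allen--Cahn equation that are uniform in $\e$ with no relation between $\e$ and the discretization parameters.

Several ingredients come from earlier work. The variable $z=q^{-1}(\phi)$ and the bound $|\nabla z|\le1$ are due to Modica \cite{Mod85} and Ilmanen \cite{Ilm93}, and Glasner \cite{Gla01} used this variable in computations. Adapting the nonlinearity of a scheme to the profile appears in \cite{Fin18} for the spatial discretization and in \cite{BDMT22} for learned splitting schemes. Transforming the heat semigroup by an inverse distribution function is a device from Gaussian isoperimetry \cite{BL96,Bor03}. Our barriers are related to those in \cite{ESS92,Chen92}. The observation on which this paper rests is that, in the right variable, the scheme solves \emph{exactly} the same equation as $z$, except for one coefficient, and that this coefficient multiplies the nonnegative quantity $1-|\nabla z|^2$.

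Section 2 introduces the profile and the scheme. Section 3 establishes the discrete MBP and the gradient bound. Energy stability and the estimates \eqref{intro1} and \eqref{intro2} are proved in Section 4. Section 5 treats mean convex interfaces and shows that \eqref{intro1} is sharp. Section 6 lists what remains open.

\section{The profile-preserving scheme}

The letters $c,C$ denote positive constants independent of $\e$, $\tau$ and $h$. Up to the end of Section 4.2 they depend only on $F$.

\subsection{The equilibrium profile and its heat flow}

The function $\omega=\sqrt{2F}$ is smooth on $[-1,1]$, with simple zeros at $\pm1$. It satisfies $\omega''<0$ on $[-1,1]$. Indeed, $\omega^3\omega''=2FF''-(F')^2$ vanishes at $1$ and has derivative $2FF'''>0$ on $(0,1)$, while $3\omega'(1)\omega''(1)=F'''(1)>0$. We set
\[
C_F=\max_{[-1,1]}|F'''/\omega''|,
\]
which equals $3\sqrt2$ for the quartic potential.

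The equilibrium profile $q:\R\to(-1,1)$ is defined by $\e q'=\omega(q)$, $q(0)=0$. It is odd and solves $\e^2q''=F'(q)$. In the quartic case $q(y)=\tanh(y/(\sqrt2\e))$. For $r>0$ let
\[
g_r(y)=\frac{e^{-y^2/(4r)}}{\sqrt{4\pi r}},\qquad \Theta_r(y)=\int_{-\infty}^yg_r,\qquad q_r=g_r*q .
\]
With $q_0=q$, define $b_r=-q_r''/q_r'$ for $r\ge0$. Since $b_0=-\omega'(q)/\e$ and $b_0'=-\omega''(q)q'/\e$, the equation for $q$ gives
\begin{equation}\label{prof}
\begin{gathered}
1-|q(y)|\le e^{-c|y|/\e},\qquad ce^{-C|y|/\e}\le\e q'(y)\le Ce^{-c|y|/\e},\qquad cq'\le\e b_0'\le Cq',\\
|q^{(j+1)}|\le C_j\e^{-j}q',\qquad |b_0^{(j+1)}|\le C_j\e^{-j}b_0'\qquad(j\ge0).
\end{gathered}
\end{equation}

\begin{lemma}\label{lemb}
Each $b_r$ is odd and strictly increasing, and $|b_r^{(j)}|\le C_j\e^{-1-j}$. Moreover, $b_r\le b_0$ on $[0,\infty)$, $b_r'\le e^{Cr/\e^2}b_0'$ on $\R$, and
\begin{equation}\label{shift}
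b_0(y-C_Fr/\e)\le b_r(y)\le b_0(y+C_Fr/\e),\qquad y\in\R .
\end{equation}
\end{lemma}

\begin{proof}
The inequalities $|q^{(j+1)}|\le C_j\e^{-j}q'$ are preserved by convolution with $g_r$, which gives the derivative bounds. Since $q_r'$ is an even positive solution of the heat equation, $b_r$ is an odd bounded solution of Burgers' equation
\begin{equation}\label{burg}
\partial_rb_r=b_r''-2b_rb_r' .
\end{equation}
Differentiating $b_0'-b_0^2=-q'''/q'=-\e^{-2}F''(q)$, we find
\[
b_0''-2b_0b_0'=-\e^{-2}F'''(q)q'=\frac{F'''(q)}{\e\,\omega''(q)}\,b_0' .
\]
Hence $b_0(y+C_Fr/\e)$ is a supersolution of \eqref{burg} and $b_0(y-C_Fr/\e)$ is a subsolution, which proves \eqref{shift}. The same identity shows that $b_0$ is a supersolution on $y>0$, so $b_r\le b_0$ there. Finally, $v=b_r'$ solves $\partial_rv=v''-2b_rv'-2v^2$. It therefore stays positive, and $e^{Cr/\e^2}b_0'$ is a supersolution by \eqref{prof}.
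\end{proof}

\subsection{The fully discrete scheme}

Both $q$ and $q_\tau$ are increasing bijections from $\R$ to $(-1,1)$. Thus
\begin{equation}\label{defN}
\cN=q\circ q_\tau^{-1}
\end{equation}
extends to an odd increasing homeomorphism of $[-1,1]$. We put $\cN(u)=\operatorname{sign}u$ for $|u|>1$. Partition $\Omega$ into cells of diameter at most $h$, and let $\Pi_h$ replace a function by its cell averages. We allow $h=0$, in which case $\Pi_0$ is the identity. The scheme reads
\begin{equation}\label{scheme}
\Phi^0=\Pi_h\phi_0,\qquad \Phi^{n+1}=\cN\big(\Pi_he^{\tau\Delta}\Phi^n\big),\qquad n\ge0 .
\end{equation}

On a uniform grid, $\Pi_he^{\tau\Delta}$ is a discrete convolution and can be applied by FFT. The map $\cN$ depends only on $F$ and $\tau/\e^2$, and is tabulated once from the curve $y\mapsto(q_\tau(y),q(y))$. From $q_\tau=q+\tau q''+O(\tau^2/\e^4)$ we get
\begin{equation}\label{cons}
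\cN^{-1}(u)=u+\tau\e^{-2}F'(u)+O(\tau^2/\e^4),
\end{equation}
so \eqref{scheme} is a first-order splitting when $\tau\ll\e^2$. When $\tau/\e^2\to\infty$, $\cN$ tends to the sign function, uniformly away from $0$, and \eqref{scheme} becomes the MBO scheme.

\section{The discrete maximum bound principle and gradient bound}

Let $b(t,y)=b_{t-t_n}(y)$ for $t_n\le t<t_{n+1}$, and define
\[
\cP_0[Z]=Z_t-\Delta Z-b_0(Z)(1-|\nabla Z|^2),\qquad
\cP_\tau[Z]=Z_t-\Delta Z-b(t,Z)(1-|\nabla Z|^2).
\]
By the chain rule,
\begin{equation}\label{chain}
\begin{aligned}
(\partial_t-\Delta)q(Z)+\e^{-2}F'(q(Z))&=q'(Z)\,\cP_0[Z],\\
(\partial_t-\Delta)q_{t-t_n}(Z)&=q_{t-t_n}'(Z)\,\cP_\tau[Z]\qquad(t_n<t<t_{n+1}).
\end{aligned}
\end{equation}
Thus $\cP_0$ and $\cP_\tau$ inherit the comparison principle from \eqref{prob} and from the heat equation.

We call $\phi_0$ \emph{admissible} if $\phi_0=q(z_0)$ with $z_0$ $1$-Lipschitz. Equivalently, $|\phi_0|<1$ and Modica's inequality $\frac{\e^2}2|\nabla\phi_0|^2\le F(\phi_0)$ holds. For $s\in\R$, let $\phi^s=q(z^s)$ be the solution of \eqref{prob} with datum $q(z_0+s)$, and write $z=z^0$. By \eqref{chain}, $\cP_0[z^s]=0$.

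\begin{lemma}\label{lemz}
For admissible data, $|\nabla z^s|\le1$ and $z^{s+\sigma}\ge z^s+\sigma$ for all $s\in\R$ and $\sigma\ge0$.
\end{lemma}

\begin{proof}
By mollification and continuous dependence we may assume that $z_0$ is smooth, and it suffices to treat $s=0$. Differentiating $\cP_0[z]=0$ shows that $p=1-|\nabla z|^2$ satisfies
\begin{equation}\label{peq}
\cM p:=p_t-\Delta p+2b_0(z)\nabla z\cdot\nabla p+2b_0'(z)|\nabla z|^2p=2|D^2z|^2 .
\end{equation}
The maximum principle gives $p\ge0$. Hence $\cP_0[z+\sigma]=(b_0(z)-b_0(z+\sigma))p\le0$, and comparison gives $z+\sigma\le z^\sigma$.
\end{proof}

\begin{theorem}\label{thmMBP}
Let $\e,\tau>0$ and $h\ge0$ be arbitrary.
\begin{enumerate}
\item[(i)] The scheme \eqref{scheme} preserves the order of initial data. If $|\phi_0|\le1$, then $|\Phi^n|\le1$ for all $n$.
\item[(ii)] If $h=0$ and $\phi_0$ is admissible, then $\Phi^n=q(\zeta(t_n))$, where $\zeta$ is continuous and solves
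\begin{equation}\label{zeta}
\cP_\tau[\zeta]=0,\qquad\zeta(0)=z_0 .
\end{equation}
Moreover, $\frac{\e^2}2|\nabla\Phi^n|^2\le F(\Phi^n)$ for all $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
The maps $e^{\tau\Delta}$, $\Pi_h$ and $\cN$ preserve order and fix the constants $\pm1$, which proves (i). For (ii), set
\[
\zeta(t)=q_{t-t_n}^{-1}\big(e^{(t-t_n)\Delta}\Phi^n\big),\qquad t_n\le t\le t_{n+1}.
\]
The two definitions at $t_{n+1}$ agree by \eqref{defN}, and \eqref{zeta} follows from \eqref{chain}. On each time step, $1-|\nabla\zeta|^2$ satisfies \eqref{peq} with $(b,\zeta)$ in place of $(b_0,z)$. As in Lemma \ref{lemz}, it remains nonnegative.
\end{proof}

\section{Error analysis and energy stability}

\subsection{Energy stability}

Define
\[
F_\tau(u)=\frac{\e^2}\tau\int_{-1}^u\big(\cN^{-1}(v)-v\big)dv,\qquad
E_\tau(\Phi)=\frac1{2\tau}\big(\Phi,\Phi-e^{\tau\Delta}\Phi\big)+\frac1{\e^2}\int_\Omega F_\tau(\Phi)\,dx,
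\]
where $(\cdot,\cdot)$ is the $L^2$ inner product. Since $\partial_rq_r=-b_rq_r'$, the integrand of $F_\tau$ is odd and is positive on $(-1,0)$. So $F_\tau\ge0$ is a double-well potential, and $F_\tau=F+O(\tau/\e^2)$ by \eqref{cons}. The next proof is the convexity argument used for thresholding and splitting in \cite{EO15,LQX22}.

\begin{theorem}\label{thmE}
If $|\phi_0|\le1$, then for all $\e,\tau>0$ and $h\ge0$,
\[
E_\tau(\Phi^{n+1})+\frac1{2\tau}\big\|e^{\tau\Delta/2}(\Phi^{n+1}-\Phi^n)\big\|_{L^2}^2\le E_\tau(\Phi^n).
\]
\end{theorem}

\begin{proof}
We have $\tau E_\tau(\Phi)=\int_\Omega J(\Phi)-\frac12(\Phi,e^{\tau\Delta}\Phi)$, where $J'=\cN^{-1}$ is increasing. Put $D=\Phi^{n+1}-\Phi^n$, so that $\Pi_hD=D$. Convexity of $J$ and \eqref{scheme} give
\[
\int_\Omega\big(J(\Phi^{n+1})-J(\Phi^n)\big)\le(\cN^{-1}(\Phi^{n+1}),D)=(e^{\tau\Delta}\Phi^n,D).
\]
The increment of $\frac12(\Phi,e^{\tau\Delta}\Phi)$ is $(e^{\tau\Delta}\Phi^n,D)+\frac12(D,e^{\tau\Delta}D)$. Subtracting it proves the claim.
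\end{proof}

\subsection{Error estimate through singularities}

We first compare one heat step with the exact evolution.

\begin{lemma}\label{lemstep}
Let $Z=z^s$ for some $s$, and let $t\ge0$, $L\ge0$. Then
\begin{equation}\label{step}
e^{\tau\Delta}q(Z(t)-L)\le q_\tau(Z(t+\tau)-L)+2\big(1+q_\tau(-L)\big).
\end{equation}
If $L\ge C_F\tau/\e$, the last term can be omitted.
\end{lemma}

\begin{proof}
By Lemma \ref{lemz}, $p=1-|\nabla Z|^2$ lies in $[0,1]$. For a function $H(y,r)$, the equation $\cP_0[Z]=0$ gives
\begin{equation}\label{Heq}
(\partial_r-\Delta)H(Z(t+r),r)=(1-p)(H_r-H_{yy})+p\,(H_r+b_0(Z)H_y).
\end{equation}
Suppose first that $L\ge C_F\tau/\e$, and take $H=q_r(y-L)$. The right side of \eqref{Heq} is
\[
p\,q_r'(Z-L)\big(b_0(Z)-b_r(Z-L)\big),
\]
which is nonnegative for $r\le\tau$ by \eqref{shift}. Comparison for the heat equation proves the last assertion.

For general $L$, let $y_+=\max\{y,0\}$ and take
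\[
H(y,r)=q_r(y_+-L)+q_r(-y_+-L)+1 .
\]
This function is $C^{1,1}$ in $y$. For $y<0$ we have $H_y=H_{yy}=0$ and $H_r=2q_r''(-L)\ge0$. For $y>0$ we have $H_r=H_{yy}$ and $H_y=q_r'(y-L)-q_r'(y+L)\ge0$, and Lemma \ref{lemb} yields
\[
H_{yy}=-b_r(y-L)q_r'(y-L)+b_r(y+L)q_r'(y+L)\ge-b_r(y)H_y\ge-b_0(y)H_y .
\]
So \eqref{Heq} is nonnegative where $Z\ne0$. Almost everywhere on $\{Z=0\}$, its left side equals $H_r(0,r)\ge0$. Thus $H(Z(t+r),r)$ is a supersolution of the heat equation. Now \eqref{step} follows from
\[
H(y,0)\ge q(y-L),\qquad H(y,\tau)\le q_\tau(y-L)+2(1+q_\tau(-L)).\qedhere
\]
\end{proof}

\begin{theorem}\label{thmA}
Let $\phi_0$ be admissible, and let $\e,\tau>0$, $h\ge0$ and $n\ge0$ be arbitrary.
\begin{enumerate}
\item[(i)] With $\delta=C_F\tau/\e+(n+1)h$,
\[
\phi^{-\delta}(t_n)\le\Phi^n\le\phi^\delta(t_n)\qquad\text{in }\Omega .
\]
\item[(ii)] Let $0<\eta\le\min\{10^{-3},(n+1)^{-2}\}$. With $\delta=C\sqrt{\tau\log(1/\eta)}+(n+1)h$, where $C$ depends only on $F$,
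\begin{equation}\label{sand}
\phi^{-\delta}(t_n)-\eta\le\Phi^n\le\phi^\delta(t_n)+\eta\qquad\text{in }\Omega .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
The equation and the scheme commute with $\phi\mapsto-\phi$, so it suffices to prove the upper bounds. Note that $\Pi_hf(Z)\le f(Z+h)$ whenever $f$ is increasing and $Z$ is $1$-Lipschitz.

(i) Put $L=C_F\tau/\e$ and $s_k=L+(k+1)h$. We claim that $\Phi^k\le q(z^{s_k}(t_k)-L)$ for all $k$. This holds for $k=0$. If it holds for $k$, then Lemmas \ref{lemstep} and \ref{lemz} give
\[
\Pi_he^{\tau\Delta}\Phi^k\le q_\tau\big(z^{s_k}(t_{k+1})+h-L\big)\le q_\tau\big(z^{s_{k+1}}(t_{k+1})-L\big).
\]
Applying $\cN$ completes the induction, and (i) follows.

(ii) Put $\ell=\sqrt{\tau\log(1/\eta)}$. If $1+q(-\ell/2)>\eta$, then \eqref{prof} gives $\ell/\e\le C\log(1/\eta)=C\ell^2/\tau$. In that case $\tau/\e\le C\ell$, and (i) applies. We may therefore assume that $1+q(-\ell/2)\le\eta$. Set
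\[
L=3\ell,\qquad\sigma=25\sqrt{\tau\eta}.
\]
Then $1+q_\tau(-L)\le\eta+2\Theta_\tau(-2\ell)\le3\eta$, and $\sigma\le\ell/3$ because $\eta\le10^{-3}$. We claim that
\begin{equation}\label{absorb}
\cN\big(q_\tau(y)+7\eta\big)\le q(y+\sigma)+\eta,\qquad y\in\R .
\end{equation}
For $|y|\le\ell/2+\sigma$ we have
\[
q_\tau'(y)\ge\big(q(\ell/2)-q(-\ell/2)\big)g_\tau(4\ell/3)\ge(4\pi\tau)^{-1/2}\eta^{4/9}\ge7\eta/\sigma .
\]
Hence $\cN(q_\tau(y)+7\eta)\le q(y+\sigma)$ for $-\ell/2-\sigma\le y\le\ell/2$. For smaller $y$, monotonicity bounds the left side of \eqref{absorb} by $q(-\ell/2)\le-1+\eta$. For larger $y$, the right side is at least $1$. This proves \eqref{absorb}.

Now let $s_k=L+k\sigma+(k+1)h$. We claim that $\Phi^k\le q(z^{s_k}(t_k)-L)+\eta$. This holds for $k=0$. If it holds for $k$, then \eqref{step} gives
\[
\Pi_he^{\tau\Delta}\Phi^k\le q_\tau\big(z^{s_k}(t_{k+1})+h-L\big)+7\eta ,
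\]
and \eqref{absorb} and Lemma \ref{lemz} give the claim for $k+1$. Since $n\sigma\le25\sqrt\tau\le25\ell$, we obtain \eqref{sand}.
\end{proof}

From now on let $t_N\le T$, $\tau\le\frac12$, $\eta=\min\{10^{-3},\tau^2/(T+1)^2\}$, and let $\delta$ be the value in (ii) for $n=N$. Then \eqref{sand} holds for all $n\le N$, and
\begin{equation}\label{delta}
\delta\le C(F,T)\big(\sqrt{\tau|\log\tau|}+h/\tau\big).
\end{equation}
For example, $h=\tau^{3/2}$ gives $\delta=O(\sqrt{\tau|\log\tau|})$ for every $\e$.

Theorem \ref{thmA} is a backward error estimate. It leaves aside the sensitivity of \eqref{prob} to its datum, which cannot be bounded uniformly in $\e$ in general, because mean curvature flow may be non-unique after a singularity. On average over the parallel initial interfaces, however, the forward error obeys the same bound.

\begin{corollary}\label{cor}
Let $\Phi^{n,s}$ be the numerical solution with the admissible datum $q(z_0+s)$. For every bounded interval $I$, every $\e>0$ and every $n\le N$,
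\[
\int_I\|\Phi^{n,s}-\phi^s(t_n)\|_{L^1(\Omega)}\,ds\le4\delta+\eta|I| .
\]
\end{corollary}

\begin{proof}
By \eqref{sand}, $|\Phi^{n,s}-\phi^s|\le\phi^{s+\delta}-\phi^{s-\delta}+\eta$. At each point, $s\mapsto\phi^s$ is increasing with values in $[-1,1]$, so $\int_\R(\phi^{s+\delta}-\phi^{s-\delta})\,ds\le4\delta$.
\end{proof}

\begin{remark}
For $h=0$, the bound in Theorem \ref{thmA}(i) does not depend on $n$, so it holds for all time. Its proof also applies to arbitrary variable steps, with $\tau$ the largest step and no restriction on step ratios. The constants in Theorem \ref{thmA} depend neither on $d$ nor on the periods of the box. By even reflection, the theorem also covers the homogeneous Neumann problem on a box.
\end{remark}

\subsection{Uniform first-order accuracy for smooth interfaces}

Let $(\Gamma_t)_{0\le t\le T}$ be a smooth mean curvature flow of closed embedded hypersurfaces, each bounding a region of $\Omega$. Let $\varrho(\cdot,t)$ be the signed distance to $\Gamma_t$, and take $z_0=\varrho(\cdot,0)$. Constants may now depend on this flow. In a fixed neighborhood of $\Gamma_t$, $\varrho$ is smooth and
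\begin{equation}\label{dist}
|\nabla\varrho|=1,\qquad\varrho_t-\Delta\varrho=a\varrho,\qquad a=|D^2\varrho|^2\ \text{ on }\Gamma_t .
\end{equation}
Indeed, if $\kappa_i$ are the eigenvalues of $D^2\varrho$ at the nearest point of $\Gamma_t$, then $\varrho_t=\sum\kappa_i$ and $\Delta\varrho=\sum\kappa_i/(1+\kappa_i\varrho)$. We extend $a$ to a smooth function on $\Omega\times[0,T]$.

\begin{theorem}\label{thmB}
Let $h=0$ and $\phi_0=q(\varrho(\cdot,0))$. There are constants $C$ and $m$ such that, for all $0<\e\le1$ and $0<\tau\le\frac12$,
\[
\max_{t_n\le T}\|\Phi^n-\phi(t_n)\|_{L^1(\Omega)}\le C\tau|\log\tau|^m .
\]
\end{theorem}

The gain over Theorem \ref{thmA} comes from parity. The leading consistency error is odd across the interface, so it deforms the profile without moving it. To use this we need an expansion of $p=1-|\nabla z|^2$, which we obtain by the methods of \cite{dMS95,Chen92}. We write $\Os(\e^j)$ for a quantity bounded by $C\e^j|\log\e|^m$ for some $m$, and define $\Os(\tau^j)$ in the same way.

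\begin{lemma}\label{lemexp}
Fix $K_0>0$. For all sufficiently small $\e$ the following hold on $\Omega\times(0,T]$.
\begin{enumerate}
\item[(i)] $q(\varrho-C\e^2)-\e^4\le\phi\le q(\varrho+C\e^2)+\e^4$, and $|z|\le C$.
\item[(ii)] $p=\Os(\e^2)$ on the set $\{|z|\le K_0\e|\log\e|\}$.
\item[(iii)] There are an even function $\varpi$ with $|\varpi(y)|+\e|\varpi'(y)|\le C\e(\e+|y|)$ and a function $\kappa(t)\ge0$ such that
\[
b_0'(z)\,|p-a\varpi(z)|\le\kappa(t),\qquad\int_0^T\kappa\,dt=\Os(\e).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We may increase $K_0$. Write $\cT_K=\{|\varrho|\le K\e|\log\e|\}$.

\emph{Step 1: an approximate solution.} The functions $\beta(\xi)=\e b_0(\e\xi)$ and $w(\xi)=(\e q'(\e\xi))^2$ do not depend on $\e$, and $w'=-2\beta w$. Suppose that $f$ and its derivatives grow at most polynomially and that $\int_\R wf=0$. Then
\begin{equation}\label{ode}
-\psi''+2\beta\psi'=f,\qquad\psi(0)=0,
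\end{equation}
has a solution with the same growth property, given by $\psi'=w^{-1}\int_\xi^\infty wf$. Let $\psi$ be the solution for $f=-\xi$. It is odd, and $|\psi'|+|\psi''|\le C(1+|\xi|)$. With $\xi=\varrho/\e$, set
\[
v=\varrho+\e^2k(x,t)+\e^3a\,\psi(\xi)+\e^4\widetilde\psi(\xi,x,t),
\]
where $k$ and $\widetilde\psi(\xi,\cdot,\cdot)$ are constant along the normals to $\Gamma_t$. Insert $v$ into $\cP_0$, and use \eqref{dist} and $b_0(v)=\e^{-1}\beta+k\beta'+\Os(\e)$. The terms of order $\e$ add up to $\e a(\xi-\psi''+2\beta\psi')=0$, and we are left with
\[
\cP_0[v]=\e^2\Big(k_t-\Delta k+2a\beta'\psi'k+2(\beta\psi-\psi')\nabla\varrho\cdot\nabla a-\widetilde\psi_{\xi\xi}+2\beta\widetilde\psi_\xi\Big)+\Os(\e^3)
\]
in $\cT_K$, for any fixed $K$. Evaluating the $(x,t)$-dependent coefficients at the nearest point of $\Gamma_t$ changes this by $\Os(\e^3)$. The solvability condition for $\widetilde\psi$ in \eqref{ode} is then a linear parabolic equation on $\Gamma_t$,
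\[
k_t-\Delta_{\Gamma_t}k+\alpha_1ak+\alpha_2\nabla\varrho\cdot\nabla a=0,
\]
with constants $\alpha_1,\alpha_2$. We solve it with $k(\cdot,0)=0$ and then determine $\widetilde\psi$ from \eqref{ode}. In $\cT_K$ this gives, for some $m$,
\begin{equation}\label{vres}
\cP_0[v]=\Os(\e^3),\qquad v(\cdot,0)-z_0=\Os(\e^3),\qquad\big|1-|\nabla v|^2\big|\le C\e^2(1+|\xi|)^m .
\end{equation}
The first two bounds remain valid after applying $\e\nabla$ and, for the first, $\e^2\partial_t$, any fixed number of times.

\emph{Step 2: comparison.} Fix $J\ge5$, and then take $K$ large depending on $J$. Let $\nu(t)=Ae^{At}\e^3|\log\e|^m$. By \eqref{vres} and the exponential decay of $b_0'$,
\[
\cP_0[v+\nu]\ge\nu'-C\nu-\Os(\e^3)\ge\e^3\qquad\text{in }\cT_{2K}
\]
for suitable $A$ and $m$. Let $\lambda$ be a smooth cut-off function of $\varrho/(\e|\log\e|)$, equal to $1$ on $\cT_K$ and to $0$ outside $\cT_{2K}$. We claim that
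\[
\overline\phi=\lambda\,q(v+\nu)+(1-\lambda)\operatorname{sign}\varrho+\e^J
\]
is a supersolution of \eqref{prob}. Since $F''>0$ near $\pm1$ and $\e q'=\omega(q)\ge c$ elsewhere, we have $F'(q+\e^J)-F'(q)\ge-C\e^{J+1}q'$. So the residual of $\overline\phi$ in $\cT_K$ is at least $(\e^3-C\e^{J-1})q'(v+\nu)\ge0$. Outside $\cT_K$ it is at least $c\e^{J-2}-C\e^{cK-3}\ge0$. Also $\overline\phi(0)\ge\phi_0$. Therefore $\phi\le\overline\phi$, and the symmetric lower bound holds as well.

This proves the first part of (i). The second part follows because $z(\cdot,t)$ is $1$-Lipschitz and has a zero. Now take $J$ large in terms of $K_0$. By \eqref{prof}, the set $\mathcal S=\{|z|\le K_0\e|\log\e|\}$ is contained in $\cT_{2K_0}$, and $z-v=\Os(\e^3)$ in $\cT_{3K_0}$.

\emph{Step 3: derivatives.} Pass to the variables $(x/\e,t/\e^2)$. The function $z/\e$ has bounded gradient and solves an equation independent of $\e$, with smooth initial values in $\cT_{4K_0}$. By local parabolic regularity its derivatives of every positive order are bounded in $\cT_{3K_0}$. Hence $z-v$ solves a linear parabolic equation with uniformly smooth coefficients, and its data are controlled by \eqref{vres}. Local Schauder estimates \cite[Chapter IV]{Lie96} give
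\[
\e|\nabla(z-v)|+\e^2|D^2(z-v)|=\Os(\e^3)\qquad\text{in }\cT_{2K_0}.
\]
This proves (ii). Since $D^2v=D^2\varrho+\Os(\e)$, it also shows that $|D^2z|^2=a+\Os(\e)$ in $\mathcal S$.

\emph{Step 4: parity of $p$.} Let $\varpi(y)=-2\e^2\psi'(y/\e)$. It is even, and differentiating \eqref{ode} gives $-\varpi''+2b_0\varpi'+2b_0'\varpi=2$. For any function $G$, the operator in \eqref{peq} satisfies
\[
\cM G(z)=(1-p)(-G''+2b_0G'+2b_0'G)+p\,b_0G' .
\]
Therefore $\cM(a\varpi(z))=2a+\Os(\e)$ in $\mathcal S$. By \eqref{peq} and Step 3, the remainder $R=p-a\varpi(z)$ satisfies $\cM R=\Os(\e)$ and $R=\Os(\e^2)$ in $\mathcal S$.

Choose $G=1/(\e q')\ge c$. Then $G'=b_0G$, and
\[
\cM G(z)=\big((1-p)b_0'+b_0^2\big)G\ge2c_0\e^{-2}G\qquad\text{in }\mathcal S
\]
for some $c_0>0$. Outside $\mathcal S$ and on its lateral boundary, $|R|\le C$ and $G(z)\ge\e^{-3}$, provided $K_0$ is large. The maximum principle in $\mathcal S$ now gives
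\[
|R|\le C|\log\e|^m\e^2\big(\e+e^{-c_0t/\e^2}\big)G(z)\qquad\text{in }\Omega\times(0,T].
\]
Since $\e^2b_0'G\le C$ by \eqref{prof}, this proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
If $\e$ is bounded away from zero, the result follows from Theorem \ref{thmA}(i) and Lipschitz dependence of $\phi$ on its datum. If $\tau$ is bounded away from zero, it is trivial. So let both be small. We distinguish two cases by a constant $\theta_0\ge1$, which depends only on $F$ and is chosen in Case 2.

\medskip
\noindent\textbf{Case 1: $\tau\le\theta_0\e^2$.} We construct barriers for \eqref{zeta} near $z$. Put $\mu=\tau/\e\le C\e$. Lemma \ref{lemb} gives
\begin{equation}\label{bdiff}
|b-b_0|\le C\mu b_0',\qquad 0\le b_y\le Cb_0',
\end{equation}
and integrating \eqref{burg} in time gives $|\partial_y^2(b-b_0)|\le C\tau\e^{-5}$. Interpolation then yields $|\partial_y(b-b_0)|\le C\tau\e^{-4}e^{-c|y|/\e}$. Thus $f=(b-b_0)\varpi$ is odd in $y$, and $|f|+\e|f_y|\le C\mu e^{-c|y|/\e}$.

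Let $\chi$ be the bounded solution of
\[
\chi_t-\chi_{yy}+2b\chi_y=f\quad\text{on }\R\times(0,T],\qquad\chi(\cdot,0)=0 .
\]
It is odd in $y$, so it vanishes at $y=0$. Since $b\ge0$ for $y>0$, the function $C\mu\e^2(1-e^{-cy/\e})$ is a supersolution on that half-line. Hence $|\chi|\le C\tau\e$. Local gradient estimates at scale $\e$, applied to $\chi$ and then to $\chi_y$, give $|\chi_y|\le C\tau$ and $|\chi_{yy}|\le C\mu$.

Write $\cL=\partial_t-\Delta+2b(t,z)\nabla z\cdot\nabla$. For any $G(y,t)$,
\[
\cL G(z,t)=G_t+p\,b_0G_y+(1-p)(2bG_y-G_{yy}).
\]
The bounds on $\chi$ therefore imply
\begin{equation}\label{Lchi}
\big|\cL\big(a\chi(z,t)\big)-af(z,t)\big|\le C_1\mu p+C\tau .
\end{equation}
To absorb $C_1\mu p$, let $X(y)=\e\cosh(\gamma y/\e)$ and $B(y)=A\tau\e\log(1+X(y))$. Then
\[
B'=A\tau\gamma\tanh(\gamma y/\e)\frac X{1+X},\qquad B''\le A\mu\gamma^2\frac X{1+X}.
\]
By \eqref{shift}, $|b|$ and $|b_0|$ are at least $c/\e$ for $|y|\ge\e/\gamma$ when $\gamma$ is small. We can thus fix $\gamma$ so that $\cL B(z)\ge cA\mu X/(1+X)$ where $|z|\ge\e/\gamma$. Elsewhere $X\le2\e$ and $\cL B(z)\ge-CA\tau$. Lemma \ref{lemexp}(ii) with $K_0=2/\gamma$ shows that $p\le\e$ where $X(z)\le1$, so $p\le\e+2X/(1+X)$ everywhere. Fixing $A$ large, we get
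\begin{equation}\label{LB}
\cL B(z)\ge C_1\mu p-C\tau,\qquad 0\le B(z)\le C\tau,\qquad|B'|\le C\tau .
\end{equation}

Let $Y=a\chi(z,t)\pm(B(z)+\nu(t))$, where $0\le\nu\le\e$ is still to be chosen. Then $|Y|\le C\tau+\nu\le C\e$ and $|\nabla Y|\le C\tau$. Direct expansion gives
\begin{align*}
\cP_\tau[z+Y]={}&\cL Y-(b-b_0)(z)\,p+b(t,z+Y)|\nabla Y|^2\\
&-\big(b(t,z+Y)-b(t,z)\big)(p-2\nabla z\cdot\nabla Y).
\end{align*}
By \eqref{bdiff} and Lemma \ref{lemexp}(iii),
\[
|(b-b_0)(z)p-af(z,t)|\le C\mu\kappa,\qquad b_0'(z)p\le C+\kappa .
\]
The third term of the expansion is $O(\tau^2/\e)=O(\tau)$. The last is at most $Cb_0'(z)|Y|(p+\tau)\le C(1+\kappa)|Y|$ in modulus. Together with \eqref{Lchi} and \eqref{LB}, this yields
\[
\pm\cP_\tau[z+Y]\ge\nu'-C\mu\kappa-C(1+\kappa)(\tau+\nu).
\]
Choose $\nu$ with $\nu(0)=0$ so that the right side vanishes. Gronwall's lemma gives $\nu\le C\tau|\log\e|^m$, which is indeed at most $\e$. By comparison with \eqref{zeta},
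\[
\|\zeta-z\|_{L^\infty(\Omega\times(0,T))}\le C\tau|\log\e|^m .
\]
Lemma \ref{lemexp}(i) implies $\int_\Omega q'(z)\,dx=\e^{-1}\int_\Omega\omega(\phi)\,dx\le C$. As $|\log\e|\le C|\log\tau|$, the theorem follows in this case.

\medskip
\noindent\textbf{Case 2: $\tau>\theta_0\e^2$.} We will show that
\begin{equation}\label{goal}
\Phi^n\le q\big(\varrho(t_n)+\Os(\tau)\big)+\tau^2 .
\end{equation}
The symmetric lower bound and Lemma \ref{lemexp}(i) then prove the theorem, because $\e^2\le\tau$ and $\int_\Omega q'(\varrho+s)\,dx\le C$ for small $|s|$. Let $Y=K\sqrt\tau|\log\tau|$. Here $K$ is so large that the tails of $q'$, of $q_\tau'$ and of the heat kernel beyond distance $Y$ contribute only $o(\tau^2)$ below.

\emph{Step 1: absorbing additive errors.} For $|y|\ge2\sqrt\tau$,
\[
q_\tau'(y)\ge c\,q'(|y|-\sqrt\tau)\ge c\,e^{c\sqrt\tau/\e}q'(y)\ge2q'(y)
\]
if $\theta_0$ is large. This fixes $\theta_0$, and shows that $\cN'(q_\tau(y))\le\frac12$ for such $y$. For $|y|\le3\sqrt\tau$ we have $q_\tau'(y)\ge c/\sqrt\tau$. It follows that
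\begin{equation}\label{absorb2}
\cN\big(q_\tau(y)+2\tau^2\big)\le q(y+\tau^2)+\tau^2,\qquad y\in\R .
\end{equation}
Indeed, define $y'\le\infty$ by $q_\tau(y')=\min\{1,q_\tau(y)+2\tau^2\}$. If $[y,y']$ meets $[-2\sqrt\tau,2\sqrt\tau]$, then $y'-y\le C\tau^{5/2}$. Otherwise $q(y')-q(y)\le\tau^2$.

\emph{Step 2: a corrector.} Define the Markov operator
\[
\cK f(y)=\frac1{q_\tau'(y)}\int_\R f(\sigma)\,q'(\sigma)\,g_\tau(y-\sigma)\,d\sigma .
\]
For the probability measure in this formula, $(\cK f)'=\operatorname{Cov}(f(\sigma),\sigma)/(2\tau)$. Also $\cK\,\id=\id-2\tau b_\tau$, so $\operatorname{Var}(\sigma)/(2\tau)=1-2\tau b_\tau'\le1$. Thus $\cK$ does not increase Lipschitz constants.

On odd functions, $\cK$ acts as the positive operator $\cK_+$ on $(0,\infty)$ with kernel $q'(\sigma)(g_\tau(y-\sigma)-g_\tau(y+\sigma))/q_\tau'(y)$. We have $\cK_+1\le1$. For $y\le\sqrt\tau$ we have $\cK_+1\le1-c$, since the interval $-\e<\sigma<0$ then has probability at least $c$. Put $\gamma=b_\tau(\sqrt\tau)$. The number $\gamma\sqrt\tau$ is a continuous positive function of $\e/\sqrt\tau\in[0,1]$, so $c\le\gamma\sqrt\tau\le C$. Completing the square and using that $b_\tau$ is increasing, we find
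\[
\cK_+e^{\gamma\,\cdot}(y)\le e^{\gamma y+\gamma^2\tau}\,\frac{q_\tau'(y+2\gamma\tau)}{q_\tau'(y)}\le e^{\gamma y+\gamma^2\tau-2\gamma\tau b_\tau(y)} .
\]
This is at most $(1-c)e^{\gamma y}$ for $y\ge\sqrt\tau$, and at most $C$ for $0<y\le\sqrt\tau$. For a large constant $A$, the function $S=A+e^{\gamma y}$ therefore satisfies $\cK_+S\le(1-c)S$ with a new $c>0$. Since $y\le S(y)/\gamma$, there is $J\le C|\log\tau|$ such that $|\cK^{J+1}\id|\le\tau^2$ on $[-3Y,3Y]$. The function
\[
\vartheta=\frac\tau2\,\id+\tau\sum_{j=1}^J\cK^j\id
\]
is odd, has Lipschitz constant $\Os(\tau)$, and satisfies
\begin{equation}\label{cell}
\vartheta-\cK\vartheta-\frac\tau2(\id+\cK\,\id)=-\tau\cK^{J+1}\id=O(\tau^3)\qquad\text{on }[-3Y,3Y].
\end{equation}

\emph{Step 3: one heat step for a level set.} Let $y=\varrho(x,t_{n+1})$, and suppose that $|y|,|s|\le5Y$. We claim that
\begin{equation}\label{level}
e^{\tau\Delta}\mathbf 1_{\{\varrho(t_n)>s\}}(x)\le\Theta_\tau\Big(y-s-\frac\tau2a(x,t_{n+1})(y+s)+\Os(\tau^2)\Big)+o(\tau^2).
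\end{equation}
On $B_Y(x)\times(t_n,t_{n+1}]$ put $r=t-t_n$ and $X=\varrho-s-\frac r2a(\varrho+s)+\alpha r$, with $0\le\alpha\le1$. Then
\[
(\partial_t-\Delta)\Theta_r(X)=g_r(X)\Big(X_t-\Delta X-\frac X{2r}(1-|\nabla X|^2)\Big).
\]
By \eqref{dist},
\[
X_t-\Delta X=\frac a2(\varrho-s)+\alpha+O(\tau),\qquad 1-|\nabla X|^2=r\big(a+\Os(\tau^{1/2})\big).
\]
The bracket is thus $\alpha+\Os(\tau)$, and a choice $\alpha=\Os(\tau)$ makes $\Theta_r(X)$ a nonnegative supersolution. Its initial trace is $\mathbf 1_{\{\varrho(t_n)>s\}}$. The lateral boundary affects the value at $(x,t_{n+1})$ by at most $Ce^{-cY^2/\tau}=o(\tau^2)$. This proves \eqref{level}.

\emph{Step 4: induction.} Let $\nu_0=\tau$ and $\nu_{n+1}=(1+A\tau)\nu_n+A\tau^2|\log\tau|^m$, with new constants $A,m$. Then $\nu_n=\Os(\tau)\le\sqrt\tau$ for $t_n\le T$ and small $\tau$. The $\Os(\tau^2)$ terms below use only $\nu_n\le\sqrt\tau$, so they do not depend on $A$ and $m$. Define $w_n(x)$ by
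\[
w_n+a(x,t_n)\vartheta(w_n)=\varrho(x,t_n)+\nu_n .
\]
The left side is strictly increasing in $w_n$, and $w_n=\varrho(t_n)+\Os(\tau)$. We claim that
\begin{equation}\label{onestep}
e^{\tau\Delta}q(w_n)\le q_\tau(w_{n+1}-\tau^2)+\tau^2 .
\end{equation}

Fix $x$, and write $\hat y=w_{n+1}(x)-\tau^2$ and $a=a(x,t_{n+1})$. If $\hat y\ge Y$, the right side of \eqref{onestep} is at least $1$. If $\hat y\le-3Y$, then $w_n\le-Y$ on $B_Y(x)$, and the left side is $-1+o(\tau^2)$. In the remaining case we use
\[
q(w_n)=-1+\int_\R q'(\sigma)\mathbf 1_{\{w_n>\sigma\}}\,d\sigma .
\]
Let $|\sigma|\le Y$. Since $\vartheta(\sigma)=\Os(\tau^{3/2})$ and $a(\cdot,t_n)=a+\Os(\tau^{1/2})$ on $B_Y(x)$, the set $\{w_n>\sigma\}\cap B_Y(x)$ is contained in $\{\varrho(t_n)>s\}$ with
\[
s=\sigma+a\vartheta(\sigma)-\nu_n-\Os(\tau^2).
\]
Also $\varrho(x,t_{n+1})=\hat y+a\vartheta(\hat y)-\nu_{n+1}+O(\tau^2)$. The argument of $\Theta_\tau$ in \eqref{level} therefore equals
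\[
\hat y-\sigma+R(\sigma)-(\nu_{n+1}-\nu_n)+\frac\tau2a(\nu_n+\nu_{n+1})+\Os(\tau^2),
\]
where
\[
R(\sigma)=a\Big(\vartheta(\hat y)-\vartheta(\sigma)-\frac\tau2(\hat y+\sigma)\Big)=\Os(\tau^{3/2}).
\]
We choose $A$ and $m$ so that this argument is at most $\hat y-\sigma+R(\sigma)-\tau^2$. As $|\hat y-\sigma|\le4Y$, Taylor's formula gives
\begin{align*}
\Theta_\tau(\hat y-\sigma+R-\tau^2)&=\Theta_\tau(\hat y-\sigma)+g_\tau(\hat y-\sigma)\big(R-\tau^2+\Os(\tau^{5/2})\big)\\
&\le\Theta_\tau(\hat y-\sigma)+g_\tau(\hat y-\sigma)R .
\end{align*}
Integrating against $q'(\sigma)$ and restoring the tails, we obtain
\[
e^{\tau\Delta}q(w_n)(x)\le q_\tau(\hat y)+\int_\R q'(\sigma)g_\tau(\hat y-\sigma)R(\sigma)\,d\sigma+o(\tau^2).
\]
By \eqref{cell}, the integral is $q_\tau'(\hat y)\,O(\tau^3)=O(\tau^{5/2})$. This proves \eqref{onestep}.

Finally, $w_0\ge\min\{\varrho(0),Y\}$ wherever $\varrho(0)\ge-Y$, so $\Phi^0\le q(w_0)+\tau^2$. By \eqref{onestep} and \eqref{absorb2}, the inequality $\Phi^n\le q(w_n)+\tau^2$ passes from $n$ to $n+1$. This is \eqref{goal}.
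\end{proof}

\section{Two examples}

\subsection{Mean convex interfaces}

For monotone evolutions, Theorem \ref{thmA} gives a forward error bound for the given datum, through all singularities. Let $\delta$ and $\eta$ be as in \eqref{delta}.

\begin{proposition}\label{propMC}
Let $\phi_0=q(z_0)$ be admissible. Suppose that for some $H>0$ and all $|s|\le\delta$,
\begin{equation}\label{mc}
\Delta z_0+b_0(z_0+s)(1-|\nabla z_0|^2)\le-H
\end{equation}
in the sense of distributions. Then, for $\delta/H\le t_n\le t_N$,
\[
\phi(t_n+\delta/H)-\eta\le\Phi^n\le\phi(t_n-\delta/H)+\eta .
\]
Moreover, $\tau\sum_{n=1}^N|\Phi^n-\phi(t_n)|\le6\delta/H+2\tau+\eta T$ throughout $\Omega$.
\end{proposition}

\begin{proof}
By \eqref{mc} and \eqref{chain}, $q(z_0+s-Ht)$ is a weak supersolution of \eqref{prob} while $|s-Ht|\le\delta$. Taking $s=\delta$ gives $\phi^\delta(\delta/H)\le\phi_0$. Taking $s=0$ gives $\phi(\delta/H)\le q(z_0-\delta)$, and also shows that $\phi$ is nonincreasing in time. The first assertion now follows from comparison and \eqref{sand}.

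For the second, the steps with $t_n<\delta/H$ contribute at most $2\delta/H$. Each time belongs to at most $2\delta/(H\tau)+1$ of the intervals $[t_n-\delta/H,t_n+\delta/H]$, and $\phi(x,\cdot)$ has total variation at most $2$. Summing gives the bound.
\end{proof}

Condition \eqref{mc} can be met for any smooth surface whose mean curvature is at least $2H$. This includes a shrinking bubble and a mean convex dumbbell that pinches off. Let $\varrho$ be the signed distance, positive inside. Then $\Delta\varrho\le-2H$ inside in the sense of distributions \cite{LLL12}, and so $\Delta\varrho\le-\frac32H$ on $\{\varrho>-3r_0\}$ for small $r_0$. Take $z_0=G(\varrho)$, where $G$ is smooth, $0\le G'\le1$, $G(y)=y$ for $y\ge-r_0$, and $G$ is constant for $y\le-2r_0$. Condition \eqref{mc} is clear on $\{\varrho>-r_0\}$. Since $(G'')^2\le C(1-G')$, on the complement its left side is at most
\[
-H+(C-c/\e)(1-G')\qquad\text{for }|s|\le r_0/2,\ \e\le r_0 .
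\]
Thus \eqref{mc} holds for all small $\e$ and $\delta$, with $H$ independent of both.

\subsection{Sharpness of the uniform estimate}

\begin{proposition}
Let $h=0$ and $\tau=1/N$ with $N$ large. There is a $1$-Lipschitz $z_0$ such that, for all sufficiently small $\e$, \eqref{sand} fails at $n=N$ with $\delta=\frac14\sqrt{\tau|\log\tau|}$, even for $\eta=1$.
\end{proposition}

\begin{proof}
Put $D=\sqrt{\tau\log N}=4\delta$ and $z_0=D/2-|x_1|$ for $|x_1|\le\frac12$. Then $z_0-\delta$ is the signed distance to two parallel hyperplanes, which form a stationary flow. By Lemma \ref{lemexp}(i), $\phi^{-\delta}(\cdot,1)\to1$ on $\{|x_1|<D/4\}$ as $\e\to0$.

For fixed $\tau$, the iterates $\Phi^n$ converge almost everywhere to the MBO iterates as $\e\to0$. These equal $1$ on slabs $\{|x_1|<D_n/2\}$ and $-1$ elsewhere, because the heat flow of the indicator of a slab is strictly decreasing in $|x_1|$. Suppose $D_n\le D$. At depth $y\ge0$ inside the slab, this heat flow at time $\tau$ is at most
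\[
\Theta_\tau(y)-\Theta_\tau(y-D_n)+2\Theta_\tau(-\tfrac14)\le\frac12+\frac y{\sqrt{4\pi\tau}}-\frac12N^{-1/3}.
\]
Here $2\Theta_\tau(-\frac14)$ bounds the periodic images, and we used $\Theta_\tau(-D)\ge N^{-1/3}$ for large $N$. Hence $D_{n+1}\le(D_n-\sqrt\tau N^{-1/3})_+$, and the slab disappears before step $N$. Therefore $\Phi^N\to-1$ almost everywhere, which contradicts the lower bound in \eqref{sand}.
\end{proof}

\section{Concluding remarks}

We have shown that the Allen--Cahn equation can be approximated on the time scale of interface motion with $\tau$ and $h$ independent of $\e$, by a scheme that preserves the MBP and dissipates a discrete energy unconditionally. Through singularities the uniform backward error in time is of the sharp order $\sqrt{\tau|\log\tau|}$. For smooth interfaces the uniform $L^1$ error is of first order up to logarithms.

The results are restricted to constant mobility and to data satisfying Modica's inequality, and the dissipated quantity is $E_\tau$, not $E$. The spatial term $h/\tau$ comes from piecewise constant approximation, and it may be possible to reduce it by interpolating $q^{-1}(\Phi^n)$ instead. No numerical experiments are reported here. For the general mobility of \cite{HJQ23}, the equation for $1-|\nabla z|^2$ acquires a term without a sign, so a uniform theory would need a further idea. Whether second-order accuracy can be achieved uniformly in $\e$ together with the MBP is also open.

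\end{document}
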